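# The order of limits in the infinite-range vector spin glass at finite temperature

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the infinite-range spin glass with $N$ sites and $m$ spin components below its transition temperature. For $m$ and $N$ tending to infinity in any manner, we determine the leading behavior of the order parameter and the first correction to the free energy. The limits $m\to\infty$ and $N\to\infty$ are joined by explicit functions of $m/m_*(T)$, where $m_*(T)\propto[(1-T)/(2-T)]^{3/5}N^{2/5}$. When $m\to\infty$ first, this proves that the squared order parameter vanishes like $N^{-2/5}$ throughout the low temperature phase, and gives the amplitude. The proofs do not use replicas.

## I. Introduction

A vector spin glass simplifies when the number of components $m$ is large, but the outcome depends on how $m$ compares with the number of sites $N$. For the infinite-range model, de Almeida et al. [1] took $N\to\infty$ first and found a replica symmetric phase with order parameter $1-T$. Hastings [2] took $m\to\infty$ first. He argued that the ground state then uses only of order $N^{2/5}$ components, and suggested that the two regimes meet at $m\sim N^{2/5}$. Aspelmeier and Moore [3] supported this exponent numerically and explained it by a balance of two energies.

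Lee, Dhar and Young [4] drew the consequence for the correlations. They argued that the mean square correlation $q^2$ of two distinct spins vanishes like $N^{-2/5}$ when $m\to\infty$ first, whereas $mq^2$ stays finite when $N\to\infty$ first. Their argument and their infinite-range data are for $T=0$. The same behavior was asserted, without a derivation, for all temperatures below $T_{SG}=1$.

The zero temperature problem is a semidefinite program with a rank constraint, and much of it was recently solved by Esfandiari and Hajiaghayi [5]. For $m=\infty$ they found the rank of the ground state. For $m=\infty$, and for $m$ proportional to $N^{2/5}$, they found its energy and its spectrum. They treat neither $T>0$ nor $m\ll N^{2/5}$. At $T>0$ there is a Parisi formula for each fixed $m$ [6], which does not apply when $m$ grows with $N$.

In this paper we solve the problem for every $0\le T<1$, with no restriction on the relative size of $m$ and $N$. The main new case is $T>0$. There the thermal fluctuations of the constraint on the spin lengths contribute at the same order as the effect we are looking for, so their probability has to be found with the correct prefactor per site. At $T=0$ only the range $m\ll N^{2/5}$ is new.

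Several ingredients come from Ref. [5]: the variational problem at $T=0$, the method of Lemma 2, the clipped test function of Sec. III, and the correction of the mean in our trial state. We prove the versions that we need.

Section II states the result and collects the estimates used at all temperatures. Section III treats $T=0$ and Sec. IV treats $0<T<1$. Section V discusses the consequences.

## II. Model and method

### A. The result

The Hamiltonian is

$$\mathcal H=-\sum_{i<j}J_{ij}\,\mathbf S_i\cdot\mathbf S_j ,\qquad \mathbf S_i\in\mathbb R^m,\quad \mathbf S_i^2=m .$$

The $J_{ij}$ are independent Gaussians with mean zero and variance $1/N$. (The choice $1/(N-1)$ of Ref. [4] makes no difference below.) Thermal averages are written $\langle\cdots\rangle$ and disorder averages $[\cdots]_{\rm av}$. We define

$$C_{ij}=\frac{\langle\mathbf S_i\cdot\mathbf S_j\rangle}{m},\qquad q^2=[C_{12}^2]_{\rm av},\qquad F=-\frac{T[\ln Z]_{\rm av}}{Nm},$$

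where $Z$ is computed with the uniform probability measure for each spin. At $T=0$, $F$ is the ground state energy per site and component.

Let $\sigma$ be the $N\times m$ matrix with rows $\sigma_i=\mathbf S_i/\sqrt m$. The eigenvalues $Q_1\ge\dots\ge Q_m$ of $Q=\sigma^{\mathsf T}\sigma/N$ show how the spins are distributed over directions in spin space. Set

$$m_*=\left(\frac{5(1-T)}{2-T}\right)^{3/5}\left(\frac{2N}{3\pi}\right)^{2/5},\qquad n=\min(m,m_*),\qquad t=\left(\frac n{m_*}\right)^{5/3}.$$

**Theorem.** *Fix $0\le T<1$, and let $m,N\to\infty$ in any manner. Then*

$$q^2=\frac{(1-T)^2}{n}\left(1+\frac37t^2+o(1)\right),\tag{1}$$

$$F=-1+\frac{3T}4-\frac T2\ln T+\frac{T}{2m}\ln[T(2-T)]+\frac{(1-T)^2}{2(2-T)n}\left(1+3t-\frac37t^2+o(1)\right).\tag{2}$$

*Moreover, $n\sum_k(Q_k-T/m-p_k)^2\to0$ in probability, over both the disorder and the thermal fluctuations, where*

$$p_k=\frac{1-T}{n}\left[1+\frac{3t}2-\frac{5t}2\Big(\frac kn\Big)^{2/3}\right]\quad(k\le n),\qquad p_k=0\quad(k>n).\tag{3}$$

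### B. Notation and standard tools

Put

$$\delta=\frac1m+N^{-2/5},\qquad \Lambda=mN\delta .$$

Then $\delta$ is of order $1/n$, $\Lambda\ge N$, and $N\delta^2\ge N^{1/5}$.

We write $(X,Y)={\rm Tr}\,X^{\mathsf T}Y$ and $\|X\|^2=(X,X)$. The operator norm is $\|X\|_{\rm op}$. A vector $w\in\mathbb R^N$ also denotes the corresponding diagonal matrix, and $\bar w$ and ${\rm var}(w)$ are the mean and variance of its entries. Constants $C,c$ may depend on $T$. An event is called *likely* if its probability over the disorder is $1-O(1/N)$. A bound holds *in moments* if it holds in $L^r$ for every fixed $r$.

We add independent Gaussian entries $J_{ii}$ of variance $2/N$, which shifts $\mathcal H$ by a constant of mean zero. Then $\mathcal H=-(m/2)(\sigma,J\sigma)$, and $J$ belongs to the Gaussian orthogonal ensemble. Let $\alpha_1\le\dots\le\alpha_N$ be the eigenvalues of

$$A=2+\delta-J .$$

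The matrix $O$ of eigenvectors is Haar distributed and independent of the $\alpha_k$.

By eigenvalue rigidity [7], it is likely that every $\alpha_k$ lies within $N^{-2/3+0.01}\min(k,N+1-k)^{-1/3}$ of its semicircle quantile. We fix such eigenvalues from now on. They satisfy $\delta/2\le\alpha_k\le5$ and

$$\alpha_k=\delta+(3\pi k/2N)^{2/3}+o(\delta)\quad\text{for }k=O(1/\delta),\tag{4}$$

$$\frac1N\sum\alpha_k^{-1}=1+o(1),\qquad \frac1N\sum\alpha_k^{-2}\le C\delta^{-1/2},\qquad \frac1N\sum\ln\alpha_k=\frac12+\delta+o(\delta).\tag{5}$$

We use the following standard facts [8–10].

**(H1)** A function of a Haar matrix in $SO(N)$ with Lipschitz constant $\ell$ deviates from its mean, or its median, by more than $s$ with probability at most $Ce^{-cNs^2/\ell^2}$. Our functions do not depend on the sign of the last eigenvector, so this applies to $O$.

**(H2)** Let $o,o'$ be distinct columns of $O$. For diagonal $w$,

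$$E(o^{\mathsf T}wo')^2=\frac{N\,{\rm var}(w)}{(N-1)(N+2)} .$$

For symmetric $M$, both $o^{\mathsf T}Mo'$ and $o^{\mathsf T}Mo-{\rm Tr}M/N$ are $O(\|M\|/N)$ in moments.

**(G)** (Borell's inequality.) If a set has standard Gaussian measure at least $1/2$, the points at distance more than $r$ from it have measure at most $e^{-r^2/2}$.

The ground state value of $(\sigma,J\sigma)/N$, and $(2T/mN)\ln Z$, have Lipschitz constant $\sqrt{2/N}$ as functions of the normalized couplings. Their fluctuations therefore obey

$${\rm Prob}(\text{deviation from the mean}>\epsilon\delta)\le2e^{-\epsilon^2N\delta^2/4}.\tag{6}$$

### C. The variational problem

For a positive semidefinite matrix $P$, written in the eigenbasis of $A$, define

$$\Phi(P)={\rm Tr}\,\alpha P+\frac{\|P\|^2}{2-T}.$$

Here $P$ will describe a condensate. The first term is its energy, and the second will turn out to be the cost of restoring the spin lengths.

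Let $p^*$ minimize $\Phi$ among diagonal matrices of trace $1-T$ supported on the first $\min(m,N)$ modes. Call the minimum $\Phi_*$, and write ${\rm spec}\,P$ for the eigenvalues of $P$ in decreasing order.

**Lemma 1.** *The vector $p^*$ has $O(1/\delta)$ nonzero entries, on which $p^*_k$ and $\alpha_k$ are $O(\delta)$. It differs from (3) by $o(\sqrt\delta)$ in norm, and*

$$\|p^*\|^2=\frac{(1-T)^2}{n}\Big(1+\frac37t^2\Big)+o(\delta),\qquad \Phi_*=(1-T)\delta+\frac{(1-T)^2}{(2-T)n}\Big(1+3t-\frac37t^2\Big)+o(\delta).\tag{7}$$

*If $P\ge0$ has rank at most $m$, trace $1-T+o(1)$, and $\Phi(P)=O(\delta)$, then*

$$\Phi(P)\ge\Phi_*+\tfrac12\|{\rm spec}\,P-p^*\|^2-o(\delta).\tag{8}$$

*Proof.* The minimizer is $p_k^*=\frac{2-T}2(\mu-\alpha_k)_+$ for $k\le m$, with $\mu$ fixed by the trace. Insert (4) and replace sums by integrals. Since $(3\pi n/2N)^{2/3}=5(1-T)t/[(2-T)n]$, this gives (3), whose last entry reaches zero when $t=1$. Equation (7) follows because $u^{2/3}$ has mean $3/5$ and variance $12/175$ on $[0,1]$.

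For (8), von Neumann's trace inequality gives $\Phi(P)\ge\Phi({\rm spec}\,P)$. Normalize the trace, at a cost $o(\delta)$, and use the strong convexity of $\Phi$. ∎

### D. Slow and fast modes

Fix a small $\kappa>0$. The first $K=\lfloor\kappa N\rfloor$ modes are called slow, and $U$ is the $N\times K$ matrix of their eigenvectors. The other modes are fast. Let $G$ equal $A^{-1}$ on the fast modes and zero on the slow ones. Rigidity gives

$$\|G\|_{\rm op}\le C\kappa^{-2/3},\qquad \frac1N\sum_{k\le K}\alpha_k^{-1}\le C\kappa^{1/3},\qquad \bar g\equiv\frac{{\rm Tr}\,G}N=1+O(\kappa^{1/3}).$$

Any $N\times m$ matrix splits into slow and fast parts,

$$\sigma=s+h,\qquad s=\sqrt N\,Ua,\qquad Q=a^{\mathsf T}a+h^{\mathsf T}h/N .$$

For a $K\times K$ matrix $P$, put $x_i(P)=N(UPU^{\mathsf T})_{ii}-{\rm Tr}P$. These numbers sum to zero, and $x_i(aa^{\mathsf T})=|s_i|^2-\|a\|^2$.

For a large number $\tau$, let

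$$\psi(y)=\max_{|d|\le\tau}(2dy-d^2).$$

This is $y^2$ for $|y|\le\tau$ and continues linearly beyond. For $y\ge0$, let $\Psi(y)$ be the infimum of $E\psi(yX)$ over random variables with $EX^2=2$ and $EX^4\le60$. Such variables have $E|X|\ge1/3$. Hence $\Psi$ is nondecreasing, and

$$\Psi(y)\ge2y^2-60y^4/\tau^2,\qquad \Psi(y)\ge2\tau y/3-\tau^2.\tag{9}$$

The next lemma says that no condensate of low energy can arrange to have nearly equal spin lengths.

**Lemma 2.** *Fix $B\ge1$ and $\tau$, and let $\kappa$ be small. It is likely that every $P\ge0$ with ${\rm Tr}\,\alpha P\le B\delta$ satisfies*

$$\frac1N\sum_i\psi\!\left(\frac{x_i(P)}{\sqrt\delta}\right)\ge\Psi\!\left((1-4\sqrt\kappa)\frac{\|P\|}{\sqrt\delta}\right)-C\tau B\kappa^{1/6}.$$

*Proof.* Realize $U$ by Gram–Schmidt, $\Xi=UR$, where $\Xi$ has independent standard Gaussian rows $\xi_i$ and $R$ is upper triangular. It is likely that all singular values of $R/\sqrt N$ lie within $2\sqrt\kappa$ of one.

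Put $\tilde P=NR^{-1}PR^{-\mathsf T}$, so that $\|\tilde P\|\ge(1-4\sqrt\kappa)\|P\|$. Since $R^{-1}$ is triangular, the trace of $\tilde P$ over indices $\ge j$ is at most twice that of $P$, for every $j$. As $\alpha_k$ increases with $k$, it follows that ${\rm Tr}\,\alpha\tilde P\le2B\delta$. Also, $x_i(P)$ equals $\tilde x_i=\xi_i^{\mathsf T}\tilde P\xi_i-{\rm Tr}\tilde P$ minus the site average of $\tilde x_i$.

For fixed $\tilde P$, the $\tilde x_i$ are independent, with second moment $2\|\tilde P\|^2$ and fourth moment at most $60\|\tilde P\|^4$. It remains to prove a law of large numbers uniformly in $\tilde P$.

A sample of $N$ Gaussian vectors with covariance $\Sigma$ estimates $\Sigma$ with mean operator norm error at most $C(\sqrt{\|\Sigma\|_{\rm op}{\rm Tr}\Sigma/N}+{\rm Tr}\Sigma/N)$ [11]. Taking $\Sigma=\alpha^{-1}$ on the slow modes gives

$$E\sup_{\tilde P}\Big|\frac1N\sum_i\tilde x_i\Big|\le2B\delta\cdot C\kappa^{1/6}\delta^{-1/2}.$$

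The function $\psi$ is $2\tau$-Lipschitz. By symmetrization and contraction [9], the supremum of $|N^{-1}\sum_i\psi(\tilde x_i/\sqrt\delta)-E\psi|$ therefore has mean at most $C\tau B\kappa^{1/6}$.

Finally, consider the likely set $\|\Xi\|_{\rm op}\le2\sqrt N$. There this supremum, and the previous one multiplied by $2\tau/\sqrt\delta$, have Lipschitz constant $C\tau B/\sqrt{N\delta}$. Gaussian concentration makes both bounds likely. ∎

The fast modes respond to a site-dependent field almost as independent sites would.

**Lemma 3.** *Given $\epsilon>0$, let $\kappa$ be small enough. It is likely that for all $w\in[-1,1]^N$ and all $a$,*

$$\Big|\,\|G^{1/2}wUa\|^2-{\rm var}(w)\|a\|^2\Big|\le\epsilon\|a\|^2+C_\kappa\|aa^{\mathsf T}\|,\tag{10}$$

$${\rm Tr}(GwGw)/N\ge{\rm var}(w)-\epsilon .\tag{11}$$

*When $\bar w=0$, the left side of (11) is also at most ${\rm var}(w)+\epsilon$. In addition, $\sum_i|G_{ii}-\bar g|=o(N\sqrt\delta)$.*

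*Proof.* Fix $w$ and a unit vector $z\in\mathbb R^K$. By (H2), $\|G^{1/2}wUz\|^2$ has mean $\bar g\,{\rm var}(w)+o(1)$. Its square root has Lipschitz constant $C\kappa^{-1/3}$ in $O$, so a deviation of order $\epsilon$ has probability at most $Ce^{-c\epsilon^2\kappa^{2/3}N}$.

A $1/4$-net of the unit sphere has at most $9^{\kappa N}$ points. For small $\kappa$, the matrix

$$M_w=U^{\mathsf T}wGwU-{\rm var}(w)$$

thus has operator norm at most $\epsilon/2$ with probability above $1/2$.

The distance in $\|\cdot\|$ from $M_w$ to the matrices of operator norm at most $\epsilon/2$ therefore has median zero, and it is $C_\kappa$-Lipschitz. By (H1), it exceeds a large constant $C'_\kappa$ with probability small enough for a union bound over a net of $[-1,1]^N$. We take the net with mesh $c\epsilon/\|G\|_{\rm op}$ in each coordinate, so it has $e^{O(N)}$ points. Thus every $M_w$ is a sum of a matrix of operator norm at most $\epsilon$ and one of norm at most $C'_\kappa$. This proves (10).

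By (H2), ${\rm Tr}(GwGw)/N$ has mean $\bar g^2{\rm var}(w)+\bar w^2{\rm Tr}G^2/N+o(1)$. Its Lipschitz constant is $C_\kappa/\sqrt N$, so the same union bound applies. The last assertion follows from (H1) applied to each $G_{ii}$. ∎

### E. A trial state

Fix a small $\eta>0$. Constants in this subsection may depend on $\eta$.

Let $n'=O(1/\delta)$ be the size of the support of $p^*$. Let $V$ contain the first $n'$ eigenvectors, and put $\Pi=1-VV^{\mathsf T}$. Multiply $V$ by an independent Wishart square root $W_0$, so that $\Xi=VW_0$ has independent standard Gaussian entries. Define

$$\chi=A^{-1},\qquad G_\eta=\Pi(A+\eta)^{-1}\Pi,\qquad g={\rm Tr}\,G_\eta/(N-n').$$

Then $g\to1$ as $\delta\to0$ and then $\eta\to0$.

Rescale $p^*$ by a factor $1+o(1)$ to obtain $\tilde p$, of trace $1-T\,{\rm Tr}\chi/N$. Put $b=\Xi\tilde p^{1/2}$, padded with zeros to $m$ columns. The numbers $x_i=|b_i|^2-{\rm Tr}\,\tilde p$ are independent and centered. They have variance $2\|\tilde p\|^2$ and are $O(\sqrt\delta)$ in moments. We correct the mean and the covariance by setting

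$$D_i=c_\eta x_i\mathbf 1\{|x_i|\le\delta^{1/3}\},\qquad c_\eta^{-1}=2g(1-T)+Tg^2,$$

$$u=G_\eta Db,\qquad b'=b-u,\qquad \chi'=\chi-G_\eta DG_\eta .$$

**Lemma 4.** *In moments, for $i\ne l$,*

$$|b_i'|^2+T\chi'_{ii}=1+o(\sqrt\delta),\qquad \chi'_{ii}=1+o(1),\qquad u_i,\ (Ab')_i=O(\sqrt\delta),\tag{12}$$

$$\chi'_{il}=O(N^{-1/2}\delta^{-1/4}),\qquad b'_i\cdot b'_l=O(\sqrt\delta).\tag{13}$$

*The last bound also holds for any fixed subset of the components. With probability tending to one,*

$$(b',Ab')+\frac T2{\rm Tr}(G_\eta DG_\eta D)\le N\Big[\Phi_*+\Big(c_\eta-\frac1{2-T}\Big)\|p^*\|^2+o(\delta)\Big].\tag{14}$$

*Proof.* All estimates are in moments. The truncation changes $x_i$ by less than any power of $\delta$.

The matrix $\Xi^{\mathsf T}D\Xi/N$ is an average of independent terms. Its mean has operator norm $O(\delta)$, and its fluctuation has norm $O(n'\sqrt{\delta/N})=o(\sqrt\delta)$. Since $W_0/\sqrt N=1+o(1)$ in operator norm, we get $\|V^{\mathsf T}DV\|_{\rm op}=o(\sqrt\delta)$. The rows of $V$ have length $O(\sqrt{n'/N})$. Therefore

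$$(\Pi Db)_i=D_ib_i+o(\sqrt\delta),\qquad (\Pi D\Pi)_{il}=D_i\mathbf 1_{i=l}+O(n'\sqrt\delta/N).$$

Given $\Xi$, the remaining eigenvectors are Haar distributed in the range of $\Pi$. By invariance and (H2), the conditional means are

$$EG_\eta=g\Pi,\qquad E\,G_\eta DG_\eta=\big(g^2+O(1/N)\big)\Pi D\Pi+O(1/N)\,{\rm Tr}(\Pi D)\,\Pi ,$$

and ${\rm Tr}(\Pi D)=o(N\sqrt\delta)$.

By (H1), a matrix element $z^{\mathsf T}G_\eta z'$ fluctuates by $O(|z||z'|/\sqrt N)$, and the entries of $G_\eta DG_\eta$ fluctuate by $O(\delta^{1/3}/\sqrt N)$. Now $\|Db\|=O(\sqrt{N\delta})$, and the vector with entries $D_l\,b_l\cdot b_i$ has length $O(\delta\sqrt N)$. Hence $u_i=O(\sqrt\delta)$, and

$$b_i\cdot u_i=g(1-T)D_i+o(\sqrt\delta),\qquad (G_\eta DG_\eta)_{ii}=g^2D_i+o(\sqrt\delta).\tag{15}$$

By (H2) and (5), $\chi_{il}$ and $\chi_{ii}-{\rm Tr}\chi/N$ are $O(N^{-1/2}\delta^{-1/4})$, which is $o(\sqrt\delta)$. Also $Ab'=Ab-\Pi Db+\eta u$, with $(Ab)_i=O(\delta)$. These facts give (12) and (13).

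Finally, $(b',Ab')\le(b,Ab)+(Db,u)$ and $(b,Ab)=N({\rm Tr}\,\alpha p^*+o(\delta))$. By (15), the left side of (14) is at most $(b,Ab)+\|D\|^2/2c_\eta+o(N\delta)$. The law of large numbers gives $\|D\|^2=2c_\eta^2N\|p^*\|^2+o(N\delta)$, which proves (14). ∎

## III. Results at zero temperature

At $T=0$, normalize the rows of $b'$. By (12), this changes $b'$ by $o(\sqrt{N\delta})$ in norm. Letting $\eta\to0$ in (14) and using (6), we find that it is likely that

$$\min_\sigma(\sigma,A\sigma)/N\le\Phi_*+\epsilon\delta\tag{16}$$

for any given $\epsilon>0$.

Conversely, take any configuration with $(\sigma,A\sigma)\le BN\delta$, and put $P=aa^{\mathsf T}$ and $y=\|P\|/\sqrt\delta$. Then $\|h\|^2\le C_\kappa BN\delta$, and the length constraint reads

$$x_i(P)=-2s_i\cdot h_i-|h_i|^2+\|h\|^2/N .$$

Let $d_i$ be $x_i/\sqrt\delta$ clipped to $[-\tau,\tau]$. By the Cauchy–Schwarz inequality,

$$\sum_i\psi(x_i/\sqrt\delta)=-\frac{4(ds,h)}{\sqrt\delta}-\|d\|^2+o(N)\le\|G^{1/2}ds\|^2-\|d\|^2+\frac{4(h,Ah)}\delta+o(N).$$

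Lemmas 2 and 3 then give

$$\frac{4(h,Ah)}{N\delta}\ge\Psi\big((1-4\sqrt\kappa)y\big)-C_\kappa\tau^2\sqrt\delta\,y-\tau^2\epsilon-C\tau B\kappa^{1/6}-o(1).$$

The left side is at most $4B$. By the second bound in (9), $y$ is bounded, so the term containing $C_\kappa$ vanishes. Now choose $\tau$ large, then $\epsilon$ small, then $\kappa$ small. Monotonicity of $\Psi$ and the first bound in (9) show that $y$ is at most a constant depending only on $B$. They then show that $(h,Ah)/N\ge\|P\|^2/2$, up to an arbitrarily small multiple of $\delta$.

Thus $(\sigma,A\sigma)/N\ge\Phi(P)$ to the same accuracy. Together with (7), (8) and (16), this proves (2), and shows that ${\rm spec}\,P$ is close to $p^*$. Since $\|Q-a^{\mathsf T}a\|=O(\delta)$, the statement about $Q$ follows.

Finally, $\sum_{ij}C_{ij}^2=N^2\|Q\|^2$ and $\|Q\|\le1$. Unlikely samples contribute $O(1/N)=o(\delta)$ to the disorder average, so (1) follows.

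## IV. Results at finite temperature

Let $0<T<1$. Let $\gamma$ be the Gaussian measure on $N\times m$ matrices whose columns are independent with covariance $T\chi/m$. Write

$$\sigma_i=r_i\hat\sigma_i,\qquad |\hat\sigma_i|=1,\qquad Y_i=r_i^2,\qquad R_i=Y_i-1 .$$

The Gibbs measure is $\gamma$ conditioned on $R=0$. Let $f$ be the probability density of $R$ at zero, and $f(\mathcal E)$ its part coming from a set $\mathcal E$ of configurations. The Gibbs probability of $\mathcal E$ is then $f(\mathcal E)/f$.

In the coordinates $(\hat\sigma,R)$, the density of $\gamma$ equals its value at $(\hat\sigma,0)$ multiplied by $W$, where

$$\ln W=\frac m{2T}\big[(\hat\sigma,A\hat\sigma)-(\sigma,A\sigma)\big]+(m-2)\sum_i\ln r_i .\tag{17}$$

Define

$$v=\frac{2T(2-T)}m,\qquad c_N=-\frac N2\ln(2\pi v),\qquad f_0=\exp\Big(c_N-\frac{mN}{2T}\Phi_*\Big).$$

For $0<\epsilon_0<1$, let $\mathcal E$ be the set of configurations with

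$$\|{\rm spec}\,Q-T/m-p^*\|>\epsilon_0\sqrt\delta\qquad\text{or}\qquad|(\sigma,J\sigma)/N-(2-T)|>\epsilon_0 .$$

**Proposition.** *For every $\epsilon>0$, it is likely that $|\ln(f/f_0)|\le\epsilon\Lambda$. For every $\epsilon_0$ there is a $c>0$ such that it is likely that $f(\mathcal E)\le f_0e^{-c\Lambda}$.*

### A. The lower bound

We divide the components into groups and correlate the groups so that their length fluctuations cancel, while each group keeps the law of the trial state. Constants here may depend on $\eta$ and on the number of groups.

**The trial measure.** Let $\gamma'$ be the Gaussian measure with mean $b'$ and column covariance $T\chi'/m$. The matrix $A^{1/2}G_\eta DG_\eta A^{1/2}$ has operator norm $o(1)$, and its squared norm is at most ${\rm Tr}(G_\eta DG_\eta D)$. So $\chi'>0$, and the relative entropy obeys

$$\mathcal D(\gamma'|\gamma)\le\frac m{2T}(b',Ab')+\frac m4(1+o(1)){\rm Tr}(G_\eta DG_\eta D).\tag{18}$$

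This is controlled by (14).

Sort the components into $L$ groups according to their index modulo $L$. Let $\gamma_j,\gamma_j'$ be the laws of group $j$, and $Y^{(j)}$ its contribution to $Y$. Since $p^*$ is decreasing with entries $o(1)$, each group carries condensate weight $(1-T)/L+o(1)$.

**Each group is nearly Gaussian.** Integration by parts under $\gamma'_j$ gives, for smooth $\varphi$,

$$E\big[(Y_i^{(j)}-EY_i^{(j)})\,\varphi(Y^{(j)})\big]=\sum_lE\big[\Theta_{il}\,\partial_l\varphi(Y^{(j)})\big],\qquad \Theta_{il}=\frac{2T}m\chi'_{il}\,(b_i'+\sigma_i)\cdot\sigma_l ,$$

where the scalar product runs over the group. Such an identity implies that $Y^{(j)}$ can be coupled to a Gaussian vector with the same mean and covariance $v/L$ times the identity, with mean square distance at most $(L/v)E\|\Theta-v/L\|^2$ (Proposition 3.1 of Ref. [12]).

By (12), $m\Theta_{ii}=2T(2-T)/L+o(1)$ in moments. By (13), $m\Theta_{il}=O(N^{-1/2}\delta^{1/4})$ for $i\ne l$. The mean square distance is therefore $o(N/m)$, on average over the disorder.

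By (12), we may also shift the means by $o(\sqrt{N\delta})$ in norm so that they sum to $\mathbf 1=(1,\dots,1)$. We obtain Gaussian vectors $\zeta_j$ with

$$E\|Y^{(j)}-\zeta_j\|^2=o(N\delta),\qquad\sum_jE\zeta_j=\mathbf 1 .$$

**Coupling the groups.** Fix a small $\theta>0$. Let $y_j$ be $\zeta_j$ plus independent Gaussian noise of variance $\theta/mL$ per site. Let $\nu_j$ be the joint law of the spins of group $j$ and $y_j$.

For comparison, let $\pi_j$ be the law in which the spins follow $\gamma_j$ and $y_j$ equals $Y^{(j)}$ plus the same kind of noise. The chain rule and the convexity of relative entropy give

$$\mathcal D(\nu_j|\pi_j)\le\mathcal D(\gamma'_j|\gamma_j)+\frac{mL}{2\theta}E\|Y^{(j)}-\zeta_j\|^2=\mathcal D(\gamma'_j|\gamma_j)+o(\Lambda).\tag{19}$$

Under $\nu_j$, the vector $y_j$ is exactly Gaussian, with variance $v'/L$ per site, where $v'=v+\theta/m$. Give the $y_j$ a joint Gaussian law with these marginals and with correlation coefficient $-1/(L-1)$ between different groups at the same site. Then $\sum_jy_j=\mathbf 1$. Given the $y_j$, draw the groups independently from $\nu_j(\cdot\,|y_j)$. Call the resulting law $\nu$.

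With $S$ denoting differential entropy,

$$S(y_1,\dots,y_{L-1})-\sum_jS(y_j)=\frac N2\Big[-\ln(2\pi v')-1+(L-1)\ln\frac L{L-1}\Big]\ge c_N-C_0\theta N-\frac N{2L},\tag{20}$$

where $C_0$ depends only on $T$.

Let $\varphi_\theta$ be the Gaussian density on $\mathbb R^N$ with variance $\theta/m$ per site. By the definition of $W$, we have $f\ge E_\gamma[\varphi_\theta(R)/W]$. The right side is the integral of $W^{-1}\prod_j\pi_j$ over the spins and over $y_1,\dots,y_{L-1}$, with $y_L$ fixed by $\sum_jy_j=\mathbf 1$. Jensen's inequality with respect to $\nu$ gives

$$\ln f\ge S(y_1,\dots,y_{L-1})-\sum_jS(y_j)-\sum_j\mathcal D(\nu_j|\pi_j)-E_\nu\ln W .\tag{21}$$

**The last term.** Put $H_i=T-\sigma_i\cdot(A\sigma)_i$. In (17), use $\hat\sigma_i=\sigma_i-(r_i-1)\hat\sigma_i$ and $\ln r\le r-1$. This gives

$$\ln W\le\frac mT\sum_i(r_i-1)H_i+\frac mT\sum_i(r_i-1)^2\Big(\frac52+|(A\sigma)_i|\Big)+2\sum_i|r_i-1| .$$

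Under $\nu$ each group has law $\gamma_j'$. Its contributions to $Y_i$ and $H_i$ therefore fluctuate by $O(m^{-1/2})$. The mean of $H_i$ is $-b'_i\cdot(Ab')_i+T(AG_\eta DG_\eta)_{ii}$, and $\|AG_\eta DG_\eta\|\le\|D\|/\eta$.

Averaging also over the disorder and using (12), we obtain $E\|H\|^2\le CN\delta$. In the same way, $R_i=O(\sqrt\delta)$ and $(A\sigma)_i=O(1)$ in moments. Since $R=\sum_j(Y^{(j)}-y_j)$,

$$E\|R\|^2\le2L\theta N/m+o(N\delta).$$

Now $|r_i-1|\le|R_i|$. The Cauchy–Schwarz inequality bounds the mean of the positive part of $\ln W$ by $(C\sqrt\theta+o(1))\Lambda$.

Insert this and (14), (18), (19), (20) into (21). Choose $\eta$ small, $L$ large, and then $\theta$ small. By Markov's inequality, $\ln(f/f_0)\ge-\epsilon\Lambda$ with probability at least $1/2$.

To make this likely, note the exact relation

$$f=\Big(\frac m{2T}\Big)^{mN/2}\frac{(\det A)^{m/2}}{\Gamma(m/2)^N}\,e^{-mN(2+\delta)/2T}\,Z .\tag{22}$$

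By (5) and (7), $\ln(f/Z)$ and $\ln f_0$ are deterministic up to $o(\Lambda)$. The concentration (6) of $\ln Z$ then gives the lower bound in the Proposition.

### B. The upper bound

Under $\gamma$, the slow coordinates $a$ and the fast part $h$ are independent. We first separate $a$ into thermal noise and a condensate. Let

$$\rho=\frac TN\sum_{k\le K}\alpha_k^{-1}=O(\kappa^{1/3}).$$

**Lemma 5.** *Fix $B\ge1$. It is likely that there is a closed set $\mathcal G$ with $\gamma(a\in\mathcal G)\ge1/2$ and the following property. If $a=a_0+b$, with $a_0\in\mathcal G$ and ${\rm Tr}\,\alpha bb^{\mathsf T}\le B\delta$, then*

$$\sum_i|x_i(aa^{\mathsf T})-x_i(bb^{\mathsf T})|\le C\sqrt B\,\kappa^{1/6}N\sqrt\delta,\qquad\|aa^{\mathsf T}-bb^{\mathsf T}\|\le C\sqrt{B\delta},\tag{23}$$

$$\|a^{\mathsf T}a-b^{\mathsf T}b-\rho/m\|=o(\sqrt\delta),\qquad\|a\|^2=\|b\|^2+\rho+o(1).\tag{24}$$

*Proof.* Row $k$ of $a$ has independent entries of variance $T/(mN\alpha_k)$. For an $N$-independent constant $C$, the following bounds hold on a set of $a_0$ of measure at least $3/4$:

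$$\|a_0\|^2=\rho+o(1),\qquad\|a_0^{\mathsf T}a_0-\rho/m\|=o(\sqrt\delta),\qquad\|a_0a_0^{\mathsf T}\|\le C\kappa^{1/3}\sqrt\delta,$$

$$\|a_0\|_{\rm op}\le C\kappa^{1/6}\sqrt\delta,\qquad\|\alpha^{-1/2}a_0\|_{\rm op}=o(1),\qquad\|\alpha^{-1/2}a_0\|\le C\delta^{-1/4}.$$

The operator norm bounds follow from Chevet's inequality [10], and the others from second moments. Both use (5) and $N\delta^2\to\infty$. Together with $\|\alpha^{1/2}b\|\le\sqrt{B\delta}$, these bounds give (24) and the second part of (23).

For the first part, fix such an $a_0$. For $d\in\{-1,1\}^N$, put $M_d=U^{\mathsf T}(d-\bar d)U$. The sum in (23) equals

$$N\max_d\big[(a_0,M_da_0)+2(b,M_da_0)\big].$$

The first term has mean zero over $O$, and Lipschitz constant $C\|a_0a_0^{\mathsf T}\|$.

The second term is at most $2\sqrt{B\delta}\,\|\alpha^{-1/2}M_da_0\|$. By (H2), this last norm has mean square at most $C\kappa^{2/3}$. Its Lipschitz constant is $C\delta^{-1/2}\|a_0\|_{\rm op}\le C\kappa^{1/6}$.

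Thus (H1) and a union bound over $d$ prove the claim, except with probability $e^{-N}$. By Fubini's theorem, it is likely that the claim fails only on a set of $a_0$ of measure at most $1/4$. ∎

**Softening the constraint.** Let $\phi(R)$ be a product of $N$ identical even probability densities of the form $(\sin x/x)^4$. Scale them so that their Fourier transforms vanish for $|\omega|>\sqrt{m/\theta}$. Each has variance at most $C_1\theta/m$ and maximum at most $C\sqrt{m/\theta}$. The set

$$\mathcal T=\{\max_i|R_i|\le1/2,\ \ \|R\|^2\le2C_1\theta N/m\}$$

has $\phi$-probability $e^{-o(N)}$, by Chebyshev's and Markov's inequalities.

On $\mathcal T$, Eq. (17) shows that $\ln W$ is at least a linear function of $R$ minus $Cm\sum_iR_i^2(1+|(A\hat\sigma)_i|)$. Average this with $\phi$ conditioned on $\mathcal T$. The linear term vanishes by symmetry, each $R_i^2$ has mean at most $2C_1\theta/m$, and $\sum_i|(A\hat\sigma)_i|\le5N$. Jensen's inequality therefore gives, for any set $\mathcal E'$ of configurations,

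$$f(\mathcal E')\le e^{C\theta N}E_\gamma\big[\mathbf 1\{\hat\sigma\in\mathcal E'\}\,\mathbf 1_{\mathcal T}\,\phi(R)\big].\tag{25}$$

On $\mathcal T$, replacing $\sigma$ by $\hat\sigma$ changes $Q$ by at most $C\sqrt{\theta\delta}$ in norm, and changes $(\sigma,J\sigma)/N$ by $o(1)$.

**Discarding rare events.** We have $\phi\le\exp(c_N+CN\ln(1/\theta))$. So for $B$ large enough, depending on $\theta$, events of $\gamma$-measure $O(e^{-B\Lambda/2T})$ contribute at most $f_0e^{-\Lambda}$ to (25). We discard three such events.

First, let $b=b(a)$ minimize $e(a)={\rm Tr}\,\alpha bb^{\mathsf T}$ subject to $a-b\in\mathcal G$. By (G),

$$\gamma\big(e(a)>e\big)\le e^{-mNe/2T},\tag{26}$$

so we may assume $e(a)\le B\delta$.

Second, (G) lets us assume $h=h_0+h_1$, where $\|h_1\|^2\le C_\kappa BN\delta$ and $h_0$ is typical:

$$\|h_0^{\mathsf T}h_0/N-T\bar g/m\|=o(\sqrt\delta),\qquad\|h_0\|^2/N=T\bar g+o(1),\qquad\|h_0\|^2_{\rm op}=o(N).$$

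The first two relations then hold for $h$ as well.

Third, $m(\sigma,A\sigma)/T$ is a chi-squared variable with $mN$ degrees of freedom. So we may assume $(\sigma,A\sigma)/N=T+o(1)$.

On the remaining part of $\mathcal T$, Eq. (24) and $\rho+T\bar g=T+o(1)$ give

$$\|Q-b^{\mathsf T}b-T/m\|=o(\sqrt\delta),\qquad\|b\|^2=1-T+o(1),\qquad(\sigma,J\sigma)/N=2-T+o(1).$$

Eigenvalues move by no more than the matrix does, in these norms. Hence, if $\hat\sigma\in\mathcal E$ and $\theta$ is small,

$$\|{\rm spec}\,bb^{\mathsf T}-p^*\|\ge\epsilon_0\sqrt\delta/2 .\tag{27}$$

We keep only the resulting conditions on $a$, and integrate freely over $h$.

**Integrating out the fast modes.** Fix $a$, and write $x_i=x_i(aa^{\mathsf T})$. The mean of $R_i$ over $h$ is $x_i+TG_{ii}$ plus a constant independent of $i$. The variance of $w\cdot R$ is

$$\mathcal V(w)=\frac{4T}m\|G^{1/2}ws\|^2+\frac{2T^2}m{\rm Tr}(GwGw).$$

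Since $\|a\|^2=1-T+O(\kappa^{1/3})$, Lemma 3 gives

$$\mathcal V(w)\ge vN\,{\rm var}(w)-\frac{CN}m\,\epsilon'\max_iw_i^2,\qquad\epsilon'=\epsilon+\kappa^{1/3}+C_\kappa\|aa^{\mathsf T}\| .\tag{28}$$

The corresponding upper bound holds when $\bar w=0$.

For complex $z$ with entries $O(m\sqrt\delta)$, the Gaussian integral is

$$\ln E_he^{z\cdot Y}=-\frac m2{\rm Tr}\ln\Big(1-\frac{2T}mGz\Big)+{\rm Tr}\,s^{\mathsf T}z\Big(1-\frac{2T}mGz\Big)^{-1}s .$$

Expand in $2TGz/m$, whose operator norm is $O(\sqrt\delta)$. This gives

$$\ln E_he^{z\cdot R}=z\cdot E_hR+\tfrac12\mathcal V(z)+O(\Lambda\sqrt\delta),\tag{29}$$

where $\mathcal V$ is extended to complex arguments as a quadratic form.

Let $d_i$ be $x_i/\sqrt\delta$ clipped to $[-\tau,\tau]$, and put $\lambda=\sqrt\delta\,(d-\bar d)/v$. On $\mathcal T$ we have $|\lambda\cdot R|\le C\tau\sqrt\theta\,\Lambda$. Fourier inversion of $\phi$ therefore gives

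$$E_h[\mathbf 1_{\mathcal T}\phi(R)]\le e^{C\tau\sqrt\theta\Lambda}\int_{|\omega_i|\le\sqrt{m/\theta}}\frac{d^N\omega}{(2\pi)^N}\,\big|E_he^{(i\omega-\lambda)\cdot R}\big| .$$

By (29) and the last part of Lemma 3, the logarithm of the modulus is

$$-\lambda\cdot x+\tfrac12\mathcal V(\lambda)-\tfrac12\mathcal V(\omega)+o(\Lambda).$$

We apply (28) to both variances. Since $\sum_ix_i=0$,

$$-\lambda\cdot x+\frac v2\|\lambda\|^2\le-\frac\delta{2v}\sum_i\psi(x_i/\sqrt\delta).$$

The $\omega$ integral is Gaussian in the $N-1$ directions orthogonal to $\mathbf 1$, and has bounded range in the remaining one. It contributes $e^{c_N}O(\sqrt{N/\theta})$. Altogether,

$$\ln E_h[\mathbf 1_{\mathcal T}\phi(R)]\le c_N-\frac\delta{2v}\sum_i\psi(x_i/\sqrt\delta)+C\big[\tau\sqrt\theta+(\tau^2+\theta^{-1})\epsilon'+o(1)\big]\Lambda .\tag{30}$$

**Integrating out the slow modes.** Put $y=\|bb^{\mathsf T}\|/\sqrt\delta$. By (23) and Lemma 2,

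$$\frac\delta{2v}\sum_i\psi(x_i/\sqrt\delta)\ge\frac{mN}{2T}\,\frac{\delta}{2(2-T)}\Big[\Psi\big((1-4\sqrt\kappa)y\big)-C\tau B\kappa^{1/6}\Big].$$

By (23), the part $C_\kappa\|aa^{\mathsf T}\|$ of $\epsilon'$ is $O(\sqrt\delta(y+1))$. By the second bound in (9), it is negligible compared with $\Psi+1$.

Choose a constant $y_0$ with $y_0^2\delta/(2-T)\ge\Phi_*+\delta$. Then choose the other constants in the order $\tau$ large, $\theta$ small, $B$ large, $\epsilon$ small, $\kappa$ small. The monotonicity of $\Psi$ and (9) turn (30) into

$$\ln E_h[\mathbf 1_{\mathcal T}\phi(R)]\le c_N-\frac{mN}{2T}\,\frac{\min(\|bb^{\mathsf T}\|^2,\,y_0^2\delta)}{2-T}+\epsilon_1\Lambda ,$$

with $\epsilon_1$ as small as we wish.

Divide the range $0\le e(a)\le B\delta$ into finitely many intervals of length $\epsilon_1\delta$, and apply (26) to each. The expectation in (25), apart from the discarded events, is then at most

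$$\exp\Big(c_N-\frac{mN}{2T}\min\big\{\inf_b\Phi(bb^{\mathsf T}),\ \Phi_*+\delta\big\}+C\epsilon_1\Lambda\Big).$$

The infimum is over the values of $b$ that were retained. These have rank at most $m$ and $\|b\|^2=1-T+o(1)$. By (8), the infimum is at least $\Phi_*-o(\delta)$. Under (27), it is at least $\Phi_*+\epsilon_0^2\delta/8-o(\delta)$. This completes the proof of the Proposition. ∎

### C. The free energy and the order parameter

Stirling's formula and (5) reduce (22) to

$$\frac{\ln f}N=\frac{\ln Z}N-\frac mT+\frac{3m}4-\frac m2\ln T+\frac12\ln\frac m{4\pi}-\frac{m\delta(1-T)}{2T}+o(m\delta).$$

Set $\ln f=\ln f_0+o(\Lambda)$ and use (7). The terms containing $\delta$ cancel, and we obtain (2). By (6), the typical value of $(2T/mN)\ln Z$ and its disorder average differ by $o(\delta)$.

The Proposition also shows that it is likely that $\mathcal E$ has Gibbs probability at most $e^{-c\Lambda}$. This proves the statement about the eigenvalues of $Q$. Since $\|Q\|\le1$ and $1/N=o(\delta)$, it also gives

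$$[\langle\|Q\|^2\rangle]_{\rm av}=\|p^*\|^2+\frac{T(2-T)}m+o(\delta),\qquad\frac{[\langle(\sigma,J\sigma)\rangle]_{\rm av}}N=2-T+o(1).$$

Gaussian integration by parts in $J$ gives the exact identity

$$\frac{[\langle(\sigma,J\sigma)\rangle]_{\rm av}}N=\frac mT\Big[\langle\|Q\|^2\rangle-\frac1{N^2}\sum_{i,j}C_{ij}^2\Big]_{\rm av}.$$

The thermal terms $T(2-T)/m$ cancel. Hence $q^2=\|p^*\|^2+o(\delta)$, which is (1). The theorem is proved.

## V. Conclusions

The theorem holds along every sequence of $m$ and $N$, so it covers both iterated limits.

If $N\to\infty$ first, then $t=0$ and

$$mq^2\to(1-T)^2 .$$

This is the square of the order parameter of Ref. [1], in the normalization explained in Ref. [4]. It remains valid for all $1\ll m\ll N^{2/5}$.

If $m\to\infty$ first, then $t=1$ and

$$q^2\simeq\frac{10}7\left(\frac{3\pi}2\right)^{2/5}5^{-3/5}\,(1-T)^{7/5}(2-T)^{3/5}\,N^{-2/5}.$$

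The spin glass susceptibility $\chi_{SG}=1+(N-1)q^2$ therefore grows like $N^{3/5}$ at every $T<1$. This proves the infinite-range prediction of Ref. [4] and supplies its amplitude.

Between these limits, Eq. (3) describes a condensate of weight $1-T$ spread over $\min(m,m_*(T))$ directions, above a uniform thermal background $T/m$. The directions are equally occupied only when $m\ll m_*$, and the unequal occupation is the origin of the factor $10/7$. The number $m_*(T)$ depends on temperature and vanishes like $(1-T)^{3/5}$ near the transition.

For $m<m_*$, the derivative with respect to $m$ of the last term in (2), without its $o(1)$, is

$$-\frac{(1-T)^2(1-t)^2}{2(2-T)m^2},$$

and for $m>m_*$ it is zero. The scaling function of the free energy thus has a third order singularity at $m=m_*(T)$.

We have not treated the critical window around $T=1$, and we give no rate for the $o(1)$ terms. The proof also depends on the rotational invariance of the Gaussian couplings. It says nothing about the short-range models of Ref. [4], or about their transition temperature in three dimensions.

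## References

[1] J. R. L. de Almeida, R. C. Jones, J. M. Kosterlitz and D. J. Thouless, J. Phys. C **11**, L871 (1978).

[2] M. B. Hastings, J. Stat. Phys. **99**, 171 (2000).

[3] T. Aspelmeier and M. A. Moore, Phys. Rev. Lett. **92**, 077201 (2004).

[4] L. W. Lee, A. Dhar and A. P. Young, arXiv:cond-mat/0408073.

[5] H. Esfandiari and M. Hajiaghayi, *Optimal rank and stability of random semidefinite programs*, arXiv:2612.48601.

[6] D. Panchenko, *Free energy in the mixed p-spin models with vector spins*, arXiv:1512.04441.

[7] L. Erdős, H.-T. Yau and J. Yin, Adv. Math. **229**, 1435 (2012).

[8] E. S. Meckes, *The Random Matrix Theory of the Classical Compact Groups* (Cambridge University Press, 2019).

[9] M. Ledoux and M. Talagrand, *Probability in Banach Spaces* (Springer, 1991).

[10] R. Vershynin, *High-Dimensional Probability* (Cambridge University Press, 2018).

[11] V. Koltchinskii and K. Lounici, Bernoulli **23**, 110 (2017).

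[12] M. Ledoux, I. Nourdin and G. Peccati, Geom. Funct. Anal. **25**, 256 (2015).
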